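\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOs}{\mathcal{O}^*}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Largest chordal and interval subgraphs in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bliznets, Fomin, Pilipczuk and Villanger showed that a largest induced chordal or interval subgraph of an $n$-vertex graph can be found in time $\cOs(2^{\lambda n})$ for some $\lambda<1$. We obtain every $\lambda>0$, even if the subgraph must be connected. The proof is a randomized reduction to counting the solutions of bounded-width CNF formulas with $\cO(n)$ variables, for which subexponential algorithms were announced in October 2026. Independently of those algorithms, we solve the chordal problem in deterministic time $\cO(1.71^n)$.
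\end{abstract}

\section{Introduction}

A basic question about an NP-hard problem is how much of its search space an exact algorithm can avoid. We study this question for \textsc{Maximum Induced $\Pi$-Subgraph}: given an $n$-vertex graph $G$, find a largest vertex set inducing a graph from a fixed class $\Pi$. If $\Pi$ is recognizable in polynomial time, exhaustive search takes time $\cOs(2^n)$, where $\cOs$ hides polynomial factors.

Bliznets, Fomin, Pilipczuk and Villanger~\cite{BFPV} were the first to beat this bound for chordal graphs and for interval graphs. Their main theorem gives time $\cOs(2^{\lambda n})$ for every class with four properties, recalled in Section~\ref{sec:det}. The constant $\lambda<1$ depends on the class and is extremely close to $1$. They also asked whether a largest \emph{connected} chordal subgraph can be found faster than $2^n$. For interval graphs, Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS} later obtained $1.875^{n+o(n)}$ by applying monotone local search to a parameterized algorithm of Cao~\cite{Cao}. For chordal graphs that method would need a single-exponential parameterized algorithm, whose existence is open~\cite{Guillemot}.

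In October 2026, manuscripts of OpenAI~\cite{OpenAI} and Claude (Anthropic)~\cite{Claude} announced that the solutions of a bounded-width CNF formula can be counted in subexponential time, refuting the Exponential Time Hypothesis. Building on this, Kundu et al.~\cite{Kundu} gave subexponential algorithms for deletion to classes with finitely many forbidden induced subgraphs, and for \textsc{Feedback Vertex Set}. Wu and Wang~\cite{WuWang} counted feedback vertex sets, Tsur~\cite{Tsur} treated subclasses of forests, and Hajiaghayi and Mittal~\cite{HM} treated Steiner trees and longest induced cycles. These are the results closest to ours.

We know of no such result for chordal or interval graphs. These classes have infinitely many forbidden induced subgraphs and, unlike forests, contain dense graphs. Their natural certificates are vertex orders, which take $\Theta(n\log n)$ bits. This is too many for the new counting algorithms; Gaspers~\cite{Gaspers} notes the same obstacle for other problems.

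\head{Our results.}
Our main result, Theorem~\ref{thm:main}, replaces ``some $\lambda<1$'' by ``every $\lambda>0$'' for both classes. The subgraph may be required to be connected and to avoid a fixed finite family of induced subgraphs. Thus proper interval, Ptolemaic and block graphs are covered as well.

We prove the reduction in full, and use the counting algorithm of~\cite{OpenAI,Claude} as a black box (Proposition~\ref{prop:sat}). Some such ingredient is unavoidable, since a subexponential algorithm for either problem yields one for \textsc{3-Sat}~\cite{Kom}. We also prove two improvements of~\cite{BFPV} that do not depend on these recent manuscripts; see Table~\ref{tab}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Class & Best earlier bound we know & With Proposition~\ref{prop:sat} & Without it\\
\hline
chordal & $2^{\lambda n}$, some $\lambda<1$ \cite{BFPV} & $2^{\lambda n}$, every $\lambda>0$ & $1.71^n$\\
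interval & $1.875^{n+o(n)}$ \cite{FGLS} & $2^{\lambda n}$, every $\lambda>0$ & ---\\
connected chordal & $2^n$ & $2^{\lambda n}$, every $\lambda>0$ & ---\\
any class of \cite{BFPV} & $2^{\lambda n}$, some $\lambda(\aleph)<1$ & $2^{0.998n}$ & $2^{(1-1/(300\aleph))n}$\\
\hline
\end{tabular}
\caption{Earlier and new bounds, up to polynomial factors. The subexponential algorithms are randomized. The constant $\aleph\ge2$ bounds the cliques in the minimal forbidden induced subgraphs.}\label{tab}
\end{table}

The main new ingredient is a sparsification lemma for elimination orders (Lemma~\ref{lem:sketch}). After guessing $\eps n$ bits, we know the direction, in the order of the unknown solution, of all but a bounded number of the edges at each vertex. What remains of the certificate fits into $\cO(n)$ variables, subject to local constraints and one connectivity constraint. The proof borrows random sampling in the style of Clarkson and Shor~\cite{CS}, the fingerprint idea of Kleitman and Winston~\cite{KW}, and a communication protocol of Yannakakis~\cite{Yan}. Connectivity is handled by Cut\&Count~\cite{CutCount}.

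\head{Organization.}
Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:prop} proves the properties of chordal and interval graphs that we need. Section~\ref{sec:algo} gives the main algorithm, whose constants are fixed in Section~\ref{sec:const}. The deterministic algorithms are in Section~\ref{sec:det}, and open problems in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
The input graph $G$ has vertex set $V=[n]=\{1,\dots,n\}$, and $<$ compares vertices as integers. Open and closed neighbourhoods in $G$ are written $N(\cdot)$ and $N[\cdot]$. For a linear order $\prec$ on $X\subseteq V$ and $v\in X$, let
\[
N^-(v)=\{u\in X\cap N(v): u\prec v\},\qquad N^-[v]=N^-(v)\cup\{v\}.
\]
The order is \emph{perfect} if every $N^-(v)$ is a clique. A graph is \emph{chordal} if it has no induced cycle of length at least four, or equivalently if it has a perfect order. An \emph{interval graph} is the intersection graph of a family of intervals, called its \emph{model}. Interval graphs are chordal. See~\cite{Golumbic} for these facts.

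\head{Advice.}
Let $X$ be a solution, unknown to the algorithm. An object is \emph{computable with $b$ bits of advice} if a fixed polynomial-time \emph{decoder} outputs it when given $G$, the objects computed earlier, and a suitable string of at most $b$ bits. The string may depend on $X$; the algorithm will try all strings. We say that information is \emph{sent} when it is written into the string. An element of a known $m$-element set can be sent with $\cO(\log(m+2))$ bits. For $t\ge2$, a subset of size at most $m/t$ can be sent with $\cO((m/t)\log t)$ bits, since there are at most $(et)^{m/t}$ such subsets.

\head{Counting.}
We quote the following result in the counting form reported in~\cite{Kundu}.

\begin{proposition}[\cite{OpenAI,Claude}]\label{prop:sat}
For every fixed $k$ and $\eps>0$, the satisfying assignments of a $k$-CNF formula with $N$ variables can be counted deterministically in time $\cOs(2^{\eps N})$.
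\end{proposition}

A sum of $m$ bits is computed by a circuit with $\cO(m)$ binary gates. Giving each gate a variable, we can express an equation or inequality between such sums by clauses of width three. The $\cO(m)$ new variables are determined by the old ones, so the number of solutions is preserved.

Let $D$ be a multigraph with a root node, whose edges are labelled by Boolean variables. An assignment is \emph{rooted} if every edge with a true label is joined to the root by a path of such edges. The next lemma is a routine combination of Cut\&Count~\cite{CutCount} with Ta-Shma's form~\cite{TaShma} of the isolation lemma.

\begin{lemma}\label{lem:conn}
Assume Proposition~\ref{prop:sat}, and fix $k$ and $\eps>0$. Let $\Phi$ be a $k$-CNF formula with $N$ variables, and let $D$ have at most $N$ edges. A randomized algorithm running in time $\cOs(2^{\eps N})$ finds a rooted satisfying assignment with probability at least $1/2$ if there is one. It never returns any other assignment.
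\end{lemma}
\begin{proof}
Call the rooted satisfying assignments \emph{solutions}, and suppose that one exists. Give the variables independent uniform weights from $[\mu]$, where $\mu$ is a constant with $(1-1/\mu)^{-1}\le2^{\eps/2}$. The weight of an assignment is the total weight of its true variables. With probability at least $(1-1/\mu)^N$, there is a unique lightest solution. Indeed, take any weight function with values in $\{2,\dots,\mu\}$, choose a lightest solution, and lower the weights of its true variables by one. That solution becomes the unique lightest one, so this map on weight functions is injective.

For each $W\le\mu N$, add to $\Phi$ the condition that the weight is $W$. Also give every non-isolated node of $D$ a colour variable. Require that the ends of each true edge have equal colours, and that the root and all nodes without true edges have colour $0$. The new formula has bounded width and $\cO(\mu N)$ variables, so we can count its satisfying assignments in time $\cOs(2^{\eps N/2})$.

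A satisfying assignment of $\Phi$ of weight $W$ has $2^c$ extensions, where $c$ is the number of components formed by true edges that miss the root. Hence the count has the same parity as the number of solutions of weight $W$. If it is odd, we find a solution by fixing the variables of $\Phi$ one at a time, keeping the count odd. It suffices to repeat the experiment $\lceil2^{\eps N/2}\rceil$ times.
\end{proof}

\section{Properties of the graph classes}\label{sec:prop}

In this section $H=G[X]$ is chordal. We show that the earlier neighbours of a vertex have a short description. The first lemma adapts Yannakakis's protocol for separating a clique from an independent set~\cite{Yan}.

\begin{lemma}\label{lem:clique}
Let $A\subseteq V$ be known and let $M$ be a maximal clique of $G[A\cap X]$. A set $Q\subseteq A$ with $Q\cap X=M$ is computable with $\cO(\log^2(|A|+2))$ bits of advice.
\end{lemma}
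\begin{proof}
Let $R$ be the set of vertices whose membership in $Q$ is undecided; initially $R=A$. Call $a\in A$ \emph{heavy} if $|N[a]\cap R|>\frac34|R|$. While $R\ne\emptyset$, we send which of the following cases holds.

If some $y\in M$ is not heavy, we send $y$. The decoder excludes $R\sm N[y]$ from $Q$.

If the heavy vertices of $A\cap X$ are exactly those of $M$, the decoder includes the heavy vertices of $R$, excludes the others, and stops.

Otherwise all of $M$ is heavy, and so is some $x\in(A\cap X)\sm M$. By maximality, $x$ has a non-neighbour $y\in M$. The set $R'=R\cap N[x]\cap N[y]$ has more than $|R|/2$ elements. As $H$ has no induced $C_4$, the set $K=R'\cap X$ is a clique. For the same reason, the sets $N(v)\cap M$ for $v\in K\sm M$ are nested. They are proper subsets of $M$, so some $y'\in M$ has no neighbour in $K\sm M$. We send $x,y,y'$. The decoder includes $R'\cap N[y']$ and excludes the rest of $R'$.

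Every round decides at least a quarter of $R$, and its decisions are correct on $X$.
\end{proof}

We use two types of perfect orders on $X$.

\head{Type (C).} The order in which lexicographic breadth-first search visits $H$, with ties broken in favour of the smallest vertex. It is perfect by~\cite{RTL}. By the tie-breaking rule,
\begin{equation}\label{eq:lex}
u\prec v\text{ and }v<u\quad\Longrightarrow\quad N^-(u)\sm N[v]\ne\emptyset .
\end{equation}

\head{Type (I).} The order of left endpoints in a model $([l_v,r_v])_{v\in X}$ of $H$ with distinct endpoints, in which every run of consecutive left endpoints is sorted by $<$.

\medskip
Let $z\in X$ and let $M\subseteq N(z)$ be a clique of $H$. A pair $(P_1,P_2)$ of vertex sets \emph{locates $z$ in $M$} if for all $x\in M$,
\[
x\prec z\quad\Longleftrightarrow\quad x\in P_1\ \text{ or }\ (x\in P_2\text{ and }x<z).
\]
Each $P_i$ will be trivial or the closed neighbourhood of one \emph{witness}. We cannot afford $\log n$ bits per witness, so it matters that many witnesses work equally well.

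\begin{lemma}\label{lem:C}
Let $\prec$ have type \textup{(C)}. Let $u$ be the $\prec$-last vertex of $M$ with $u\prec z$ and $u>z$. Let $v$ be the $\prec$-first vertex of $M$ with $v\succ z$ and $v<z$. Choose any
\[
w_1\in N^-(u)\sm N[z],\qquad w_2\in N^-(z)\sm N[v];
\]
these sets are nonempty by~\eqref{eq:lex}. Put $P_i=N[w_i]$, except that $P_1=\emptyset$ if $u$ does not exist and $P_2=V$ if $v$ does not exist. Then $(P_1,P_2)$ locates $z$ in $M$.
\end{lemma}
\begin{proof}
Let $x\in M$ and $x\prec z$. Then $x\in P_2$, because $N^-(z)$ is a clique. If $x>z$, then $x$ and $w_1$ both lie in the clique $N^-[u]$, so $x\in P_1$.

Now let $x\in M$ and $x\succ z$. Then $x\notin P_1$, since otherwise $N^-(x)$ would contain the nonadjacent vertices $w_1$ and $z$. If $x<z$, then $v\in N^-[x]$. In that case $x\notin P_2$, since otherwise $N^-[x]$ would contain the nonadjacent vertices $w_2$ and $v$.
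\end{proof}

\begin{lemma}\label{lem:I}
Let $\prec$ have type \textup{(I)}.
\begin{itemize}
\item[(i)] Some pair $(P_1,P_2)$ locates $z$ in $M$, where each $P_i$ is empty or equals $N[w_i]$ for some $w_i\in X$.
\item[(ii)] For every $w\in X$ there is $T\subseteq M$ with $|T|\le4$ such that every $w'\in X$ with $N[w']\cap T=N[w]\cap T$ satisfies $N[w']\cap M=N[w]\cap M$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $r_{w_1}$ be the last right endpoint before $l_z$; if there is none, put $P_1=\emptyset$. Let $r_{w_2}$ be the first right endpoint after $l_z$. Every $x\in M$ has $r_x\ge r_{w_2}$, so $x\in N[w_i]$ exactly when $l_x<r_{w_i}$. The claim follows because the run of left endpoints containing $l_z$ is sorted.

(ii) From $M\cap N[w]$, if it is nonempty, take the intervals with the last left endpoint and the first right endpoint. An interval meeting both meets all intervals of $M\cap N[w]$. From $M\sm N[w]$, if it is nonempty, take the intervals with the first left endpoint and the last right endpoint. As $M$ is a clique, these two cover all intervals of $M\sm N[w]$. Let $T$ consist of the chosen vertices.
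\end{proof}

\section{The algorithm}\label{sec:algo}

\begin{theorem}\label{thm:main}
Assume Proposition~\ref{prop:sat}. Let $\Pi$ be the class of chordal graphs or of interval graphs, let $\F$ be a finite set of graphs, and let $\lambda>0$. There is a randomized algorithm that runs in time $\cOs(2^{\lambda n})$ and, with probability at least $1-2^{-n}$, finds a largest induced subgraph of $G$ that belongs to $\Pi$ and has no induced subgraph from $\F$. The same holds if the subgraph must be connected.
\end{theorem}

Fix an optimal set $X$, which we may assume is nonempty. In the chordal case let $\prec_1$ be its order of type (C). In the interval case take a model with distinct endpoints. Sort each run of left endpoints increasingly and each run of right endpoints decreasingly; this does not change the graph. Put $u\prec_1v$ if $l_u<l_v$, and $u\prec_2v$ if $r_u>r_v$. Both orders have type (I), the second for the reflected model. We write $N_i^-$ for $N^-$ with respect to $\prec_i$.

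Below, $\eps>0$ is a small constant, and $n$ is larger than a constant depending on $\eps$.

\head{Step 1.} \emph{Guess the directions of almost all edges in each order.}\smallskip

A \emph{sketch} consists of a set $U\subseteq V$ and an orientation of some edges of $G[U]$. The other edges of $G[U]$ are \emph{open}. The \emph{degree} of the sketch is the largest number of open edges at a vertex. The sketch is \emph{correct} for $\prec$ if $X\subseteq U$ and every arc $u\to v$ with $u,v\in X$ satisfies $u\prec v$. Nothing is required of arcs with an end outside $X$.

\begin{lemma}\label{lem:sketch}
For every $\eps>0$ there is a constant $\Delta$ such that, for every order on $X$ of type \textup{(C)} or \textup{(I)}, a correct sketch of degree at most $\Delta$ is computable with $\eps n$ bits of advice.
\end{lemma}

The proof lowers the degree in rounds, using two operations. The first orients all edges at a few vertices of $X$. Its cost per vertex depends on the current degree, and not on $n$.

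\begin{lemma}\label{lem:resolve}
Let $t\ge2$, let a correct sketch of degree at most $t^4$ be known, and let $Z\subseteq X$ have size at most $n/t$. With $\cO((n/t)\log^2t)$ bits of advice, the decoder can learn $Z$ and orient all open edges meeting $Z$ so that the sketch stays correct.
\end{lemma}
\begin{proof}
We first send $Z$ and a set $Y\subseteq X$ of at most $2|Z|$ witnesses, chosen below. Both are sent as unordered sets, at a cost of $\cO((n/t)\log t)$ bits.

Fix $z\in Z$, and let $A$ be the set of its neighbours along open edges. Let $M$ be a maximal clique of $G[A\cap X]$ containing $A\cap N^-(z)$. Lemma~\ref{lem:clique} provides $Q$ with $Q\cap X=M$ for $\cO(\log^2t)$ bits. Suppose that the decoder also has a pair $(P_1,P_2)$ locating $z$ in $M$. For $x\in A$ it puts $x\to z$ if
\[
x\in Q\cap\bigl(P_1\cup(P_2\cap[z-1])\bigr),
\]
and $z\to x$ otherwise. This is correct for all $x\in A\cap X$. It remains to obtain such a pair from $\cO(\log t)$ bits and two members of $Y$.

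For type (C), we send the vertices $u,v\in A$ of Lemma~\ref{lem:C}, or say that they do not exist. Each witness may be any member of a nonempty set $N^-(a)\sm N[b]$, where $a,b\in X$ are now known. Pick a member $w$. If $aw$ is open, we send $w$ as one of the at most $t^4$ neighbours of $a$ along open edges. Otherwise $w\to a$, and we put $w$ into $Y$. The decoder is then told to take the first $w'\in Y\sm N[b]$ with $w'\to a$. By correctness of the sketch, $w'\in N^-(a)\sm N[b]$.

For type (I), we put the witnesses of Lemma~\ref{lem:I}(i) into $Y$. For each witness $w$ we send the set $T\subseteq A$ of Lemma~\ref{lem:I}(ii), together with $N[w]\cap T$. The decoder takes the first $w'\in Y$ with $N[w']\cap T=N[w]\cap T$. Then $N[w']$ and $N[w]$ agree on $M$, which is all that matters.
\end{proof}

The second operation shortens lists that contain few vertices of $X$.

\begin{lemma}\label{lem:prune}
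Let $U\supseteq X$, lists $\Lambda(v)\subseteq U$ for $v\in U$, and integers $d\ge1$, $t\ge2$ be known. Suppose that $|\Lambda(v)\cap X|>d$ for at most $n/t$ vertices $v\in X$. Then $\cO((n/t)\log t)$ bits of advice suffice to compute $U'$ with $X\subseteq U'\subseteq U$ and
\[
|\Lambda(v)\cap U'|\le
\begin{cases}
t\cdot\max\{d,|\Lambda(v)\cap X|\}&\text{for }v\in X,\\
td&\text{for }v\in U'\sm X.
\end{cases}
\]
\end{lemma}
\begin{proof}
Start with $U'=U$ and scan $X$ in increasing order. If the current value $m=|\Lambda(v)\cap U'|$ violates the bound for $v$, we send $\Lambda(v)\cap X$ as a subset of $\Lambda(v)\cap U'$, and remove $\Lambda(v)\sm X$ from $U'$. This costs $\cO((m/t)\log t)$ bits and removes at least $m/2$ vertices. So these values $m$ sum to at most $2n$. Each exceeds $t$, so at most $2n/t$ vertices $v$ are treated. We send them beforehand as a set, which lets the decoder follow the scan.

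Finally we send the set of $v\in X$ with $|\Lambda(v)\cap X|>d$. The decoder removes every other vertex $v$ that still has $|\Lambda(v)\cap U'|>td$. None of these is in $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Start with $U=V$ and all edges open, and let $t$ be the least power of two with $t^4\ge n$. For $t\ge288$, the following round turns a correct sketch of degree at most $t^4$ into one of degree at most $(t/2)^4$.

Let $Z$ contain each vertex of $X$ independently with probability $\rho=1/(3t)$. Call an edge $uv$ of $G[X]$ with $u\prec v$ \emph{split} if some $z\in Z\cap N^-(v)$ satisfies $u\prec z$. Such a $z$ is adjacent to $u$, because $N^-(v)$ is a clique. For fixed $v$, the expected number of $u\in N^-(v)$ with $uv$ not split is at most $\sum_{r\ge0}(1-\rho)^r=3t$. By Markov's inequality we can fix $Z$ so that $|Z|\le n/t$ and at most $9tn$ edges are not split.

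Apply Lemma~\ref{lem:resolve} to $Z$. Then, whenever $uv$ is open and $u\to z\to v$ for some $z\in Z$, put $u\to v$. Since $Z\subseteq X$, the sketch stays correct. All split edges are now oriented, so at most $9tn$ open edges lie inside $X$.

Hence at most $n/t$ vertices of $X$ have more than $18t^2$ open edges to $X$. Apply Lemma~\ref{lem:resolve} to them. Then apply Lemma~\ref{lem:prune} with $d=18t^2$, where $\Lambda(v)$ is the set of neighbours of $v$ along open edges. The sketch restricted to $U'$ has degree at most $18t^3\le(t/2)^4$.

The round costs $\cO((n/t)\log^2t)$ bits. We halve $t$ repeatedly until it reaches a constant power of two $t_0\ge288$. The total cost is $\cO((n/t_0)\log^2t_0)$, which is at most $\eps n$ for large $t_0$. Put $\Delta=t_0^4$.
\end{proof}

In the interval case we compute a sketch for each order and restrict both to the intersection of their vertex sets, again called $U$. We write $\to_i$ for the arcs of the $i$th sketch.

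\head{Step 2.} \emph{Guess short lists of candidates for the last earlier neighbours.}\smallskip

For $v\in X$ with $N_i^-(v)\neq\emptyset$, let $p_{ij}(v)$ be the $\prec_j$-last vertex of $N_i^-(v)$. In the chordal case only $i=j=1$ occurs.

\begin{lemma}\label{lem:lists}
Fix $i$ and $j$. With $\eps n$ further bits of advice one can compute a set $U'$ with $X\subseteq U'\subseteq U$, and lists $\Lambda_{ij}(v)\subseteq U'$ for $v\in U'$, such that $p_{ij}(v)\in\Lambda_{ij}(v)$ whenever $p_{ij}(v)$ is defined, and
\[
\sum_{v\in U'}|\Lambda_{ij}(v)|^2=\cO(n).
\]
The hidden constant depends only on $\eps$.
\end{lemma}
\begin{proof}
Let $t$ be a large constant. Sample $Z\subseteq X$ with probability $\rho=1/(3t)$ as before. For $v\in U$, let $\Lambda(v)$ consist of the neighbours $u\in U$ of $v$ such that
\begin{itemize}
\item $u\to_iv$, or $uv$ is open in the $i$th sketch; and
\item no $z\in Z$ satisfies both $u\to_jz$ and $z\to_iv$.
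\end{itemize}
As the sketches are correct, $\Lambda(v)$ contains $p_{ij}(v)$ whenever the latter is defined.

Let $v\in X$. At most $\Delta$ vertices of $\Lambda(v)\cap X$ lie outside the clique $N_i^-(v)$. List this clique as $u_0\succ_ju_1\succ_j\cdots$. At least $r-2\Delta$ of the vertices $z\in\{u_0,\dots,u_{r-1}\}$ satisfy $u_r\to_jz$ and $z\to_iv$. So $u_r\in\Lambda(v)$ with probability at most $(1-\rho)^{r-2\Delta}$. Every finite set $S$ of nonnegative integers satisfies $|S|^2\le\sum_{r\in S}(2r+1)$, and therefore
\[
\mathbb E\,|\Lambda(v)\cap N_i^-(v)|^2\le\sum_{r\ge0}(2r+1)(1-\rho)^{r-2\Delta}<\infty .
\]
By Markov's inequality, some $Z$ satisfies $|Z|\le n/t$ and $\sum_{v\in X}|\Lambda(v)\cap X|^2\le cn$, where $c=c(t,\Delta)$.

Send this $Z$, apply Lemma~\ref{lem:prune} with $d=\lceil\sqrt{ct}\rceil$, and put $\Lambda_{ij}(v)=\Lambda(v)\cap U'$. The sum of squares is at most $t^2(d^2+c)n$. The advice has $\cO((n/t)\log t)$ bits, with an absolute hidden constant. This is at most $\eps n$ for large $t$.
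\end{proof}

We apply the lemma to all pairs $(i,j)$ and restrict the sketches and lists to the intersection of the resulting sets, again called $U$.

\head{Step 3.} \emph{For each size $s\in[n]$, build a formula $\Phi$ and a labelled multigraph $D$.}\smallskip

There is a variable $x_v$ for each $v\in U$. Each open edge of each sketch has a variable giving its direction. An assignment thus defines a set $X'=\{v:x_v=1\}$ and completes the orientations. For $v\in U$ put
\[
I_i(v)=\{w\in X':w\to_iv\},\qquad I_i[v]=I_i(v)\cup(\{v\}\cap X'),
\]
using the completed orientations. Whether a given $w$ lies in one of these sets depends on at most two variables. Hence the set relations below can be written as clauses of bounded width, separately for each $w\in U$, without new variables.

We require $|X'|=s$. For each induced copy in $G[U]$ of a graph from $\F$, we add a clause saying that it is not contained in $X'$. The \emph{intended assignment} has $X'=X$ and directs the open edges inside $X$ by the orders $\prec_i$. It satisfies $I_i(v)=N_i^-(v)$ for all $v\in X$.

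\head{Case A:} \emph{Chordal graphs.}\smallskip

We encode the parent test for perfect orders from~\cite{RTL}. Let $\bot$ be a new symbol. For $v\in U$ and $u\in\Lambda_{11}(v)\cup\{\bot\}$, the variable $y_{v,u}$ says that $u$ is the \emph{parent} of $v$. We require:
\begin{itemize}
\item[(A1)] $\sum_u y_{v,u}=x_v$;
\item[(A2)] if $v$ has parent $\bot$, then $I_1(v)=\emptyset$;
\item[(A3)] if $v$ has parent $u\ne\bot$, then $u\in I_1(v)$ and $I_1(v)\subseteq I_1[u]$.
\end{itemize}
The multigraph $D$ has node set $U\cup\{\bot\}$, root $\bot$, and an edge $vu$ labelled $y_{v,u}$ for each such variable.

Suppose that the advice is right and $s=|X|$. Give each $v\in X$ the parent $p_{11}(v)$, or $\bot$ if this is undefined. This extends the intended assignment to a rooted satisfying one.

Conversely, take any rooted satisfying assignment. Its $|X'|$ true edges connect $X'\cup\{\bot\}$, so the parent pointers form a tree rooted at $\bot$. By (A2), (A3) and induction on depth, every $I_1(v)$ with $v\in X'$ is a clique of proper ancestors of $v$. Thus every edge of $G[X']$ is directed from an ancestor to a descendant. Sorting $X'$ by depth gives a perfect order, and $G[X']$ is chordal.

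For the connected variant we also require $\sum_vy_{v,\bot}=1$. The parent pointers then contain a spanning tree of $G[X']$. The intended assignment obeys this condition, because in a breadth-first search of a connected graph only the first vertex has no earlier neighbour.

\head{Case B:} \emph{Interval graphs.}\smallskip

We represent a model by an Eulerian digraph, which avoids recording the order of its endpoints. Move a point from left to right through the model of $G[X]$, and follow the set $K$ of intervals containing it. At $l_v$ this set changes from $N_1^-(v)$ to $N_1^-[v]$. At $r_v$ it changes from $N_2^-[v]$ to $N_2^-(v)$.

The \emph{name} of a nonempty such set $K$ is the pair $(u,u')$ of its $\prec_1$-last and $\prec_2$-last vertices. The empty set has name $\bot$. The name determines the set:
\begin{equation}\label{eq:name}
K=N_1^-[u]\cap N_2^-[u'].
\end{equation}
Indeed, the inclusion $\subseteq$ holds by the choice of $u$ and $u'$. Every interval on the right-hand side contains $[l_u,r_{u'}]$, and hence contains the moving point.

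Give each $v\in U$ two \emph{events}. Its \emph{opening} has a tail with value $I_1(v)$ and a head with value $I_1[v]$. Its \emph{closing} has a tail with value $I_2[v]$ and a head with value $I_2(v)$. These two tails and two heads are the \emph{ports} of $v$. Let $\Lambda^*(v)=\{v\}\cup\bigcup_{i,j}\Lambda_{ij}(v)$. For every port $\pi$ of $v$ and every $\nu\in(\Lambda^*(v)\times\Lambda^*(v))\cup\{\bot\}$, the variable $y_{\pi,\nu}$ says that $\pi$ is named $\nu$. By Lemma~\ref{lem:lists}, there are $\cO(n)$ such variables. We require:
\begin{itemize}
\item[(B1)] $\sum_\nu y_{\pi,\nu}=x_v$ for every port $\pi$ of $v$;
\item[(B2)] a port named $\bot$ has value $\emptyset$;
\item[(B3)] the value of a port named $(u,u')$ contains $u$ and equals $I_1[u]\cap I_2[u']$;
\item[(B4)] every name is given to equally many heads and tails.
\end{itemize}
Each variable $y_{\pi,\nu}$ occurs in one equation of (B1) and one of (B4), so these equations need $\cO(n)$ gates in total. The nodes of $D$ are the events and the candidate names, and its root is $\bot$. An edge labelled $y_{\pi,\nu}$ joins the event of $\pi$ to $\nu$.

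Suppose that the advice is right and $s=|X|$. Extend the intended assignment by giving each port of each $v\in X$ the name of its value. This name is among the candidates, because the $\prec_j$-last vertex of $N_i^-[v]$ is $v$ or $p_{ij}(v)$. Conditions (B1) and (B2) are clear, and (B3) follows from~\eqref{eq:name}. The moving point traces a closed walk from $\bot$ that uses each event of $X$ once. So (B4) holds and the assignment is rooted.

Conversely, take any rooted satisfying assignment. View each event of $X'$ as an arc from the name of its tail to the name of its head. The resulting digraph is weakly connected and contains $\bot$. By (B4), every node has equal in- and outdegree. So there is an Euler tour starting at $\bot$.

By (B2) and (B3), ports with the same name have the same value. The tour therefore describes a sequence of sets that starts and ends with $\emptyset$. Each $v\in X'$ is inserted once, at its opening, and removed once, at its closing. Assign to $v$ the time interval between these two events. The intervals already present when $v$ is inserted are exactly those of $I_1(v)$. Thus the intervals of $u$ and $v$ meet if and only if $u\in I_1(v)$ or $v\in I_1(u)$, that is, if and only if $uv$ is an edge. So $G[X']$ is an interval graph.

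For the connected variant we also require that exactly one tail is named $\bot$. By (B2) and (B3), this says precisely that the current set is empty only at the start and end of the tour. Equivalently, the model is connected.

\head{Step 4.} \emph{Apply Lemma~\ref{lem:conn} to each pair $(\Phi,D)$, $n$ times independently. Return a largest set $X'$ found, or $\emptyset$ if none is found.}\smallskip

The converse directions above did not use the correctness of the advice. So every set found is feasible. For the right advice and $s=|X|$, a set is found with probability at least $1-2^{-n}$. It remains to bound the running time.

\section{Summary of the order of choice of constants}\label{sec:const}

Given $\lambda$, put $\eps=\lambda/12$. We use Lemma~\ref{lem:sketch} at most twice and Lemma~\ref{lem:lists} at most four times. Hence there are $\cOs(2^{\lambda n/2})$ advice strings to try.

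The constant $\eps$ determines $\Delta$, and then the bound on the lists. These determine a constant $C$ such that, for the right advice, $\Phi$ has at most $Cn$ variables. We discard every string that fails to decode or gives a larger formula. Each edge of $D$ has its own variable, and the clause width depends only on $\F$.

Last, we apply Lemma~\ref{lem:conn} with exponent $\lambda/(2C)$. Each call takes time $\cOs(2^{\lambda n/2})$, so the total is $\cOs(2^{\lambda n})$. This proves Theorem~\ref{thm:main}.\qed

\section{Deterministic algorithms}\label{sec:det}

We first return to the full generality of~\cite{BFPV}. Consider a class $\Pi$ with the following properties.
\begin{itemize}
\item[(1)] $\Pi$ consists of chordal graphs and is closed under induced subgraphs.
\item[(2)] No minimal forbidden induced subgraph has a clique of more than $\aleph$ vertices, where $\aleph\ge2$ is a constant.
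\item[(3)] Membership in $\Pi$ is decidable in polynomial time.
\item[(4)] There is a polynomial-time test on pairs (graph, clique) with two guarantees. First, gluing two accepted pairs along any bijection of their cliques gives a graph in $\Pi$. Second, the vertices of every $H\in\Pi$ can be partitioned into a clique $S$ and sets $X_1,X_2$ of size at most $\frac23|V(H)|$, with no edge between $X_1$ and $X_2$, so that both pairs $(H[X_i\cup S],S)$ are accepted.
\end{itemize}
In~\cite{BFPV} the minimal forbidden induced subgraphs must also be connected. We do not need this.

\begin{theorem}\label{thm:general}
For every such class, \textsc{Maximum Induced $\Pi$-Subgraph} can be solved deterministically in time $\cOs(2^{(1-1/(300\aleph))n})$. With Proposition~\ref{prop:sat}, the time is $\cOs(2^{0.998n})$ for every fixed $\aleph$.
\end{theorem}
\begin{proof}
The binary entropy function satisfies $h(0.45)<0.993$, $h(11/30)<0.95$ and $h(0.275)<0.85$. Test all sets of size at least $0.55n$ directly. We may then assume that an optimal set $X$ is smaller. Partition $X$ as in (4), with $|X_2|\le|X_1|$. Then $|X_1|\le11n/30$ and $|X_2|\le0.275n$. Extend $S$ to a maximal clique $M$ of $G[X]$. By Lemma~\ref{lem:clique} with $A=V$, we can guess a set $Q$ with $Q\cap X=M$ among $2^{\cO(\log^2n)}$ candidates.

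\emph{Suppose that $|Q|\ge n/200$.} For each $P\subseteq V\sm Q$ with $G[P]\in\Pi$, we find a largest clique $K\subseteq Q$ with $G[P\cup K]\in\Pi$. As observed in~\cite{BFPV}, property (2) implies that $K$ qualifies exactly when all its subsets of size at most $\aleph$ do. So this is a hitting set problem on $Q$ with sets of size at most $\aleph$. It can be solved in time $(2-1/\aleph)^{|Q|+o(n)}$ by~\cite{FGLS}. The total is at most
\[
2^{n+o(n)}\Bigl(1-\frac1{2\aleph}\Bigr)^{n/200}=\cO\bigl(2^{(1-1/(300\aleph))n}\bigr).
\]
With Proposition~\ref{prop:sat}, each hitting set problem takes time $\cOs(2^{n/1000})$, and the total is $2^{0.996n+o(n)}$.

\emph{Suppose that $|Q|<n/200$.} Guess the clique $S\subseteq Q$. Call $Y\subseteq V\sm S$ \emph{good} if $(G[Y\cup S],S)$ is accepted. By averaging, some set $J$ of $\lceil n/20\rceil$ cyclically consecutive vertices has $|X_2\cap J|\le0.275|J|$. Guess $J$.

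For every $I\subseteq J$ with $|I|\le0.275|J|$ and every $B\subseteq V\sm J$, tabulate a largest good $Y$ with $Y\cap J=I$ and $Y\sm J\subseteq B$, if one exists. The entry is $I\cup B$ if this set is good. Otherwise it is the best entry for $(I,B\sm\{v\})$ over $v\in B$.

Now take every good $Y_1$ of size at most $11n/30$, and every such $I$ disjoint from $N[Y_1]$. Look up the entry $Y_2$ for $(I,V\sm(J\cup N[Y_1]))$. By (4), the set $Y_1\cup S\cup Y_2$ induces a graph in $\Pi$. It is optimal when $Y_1=X_1$ and $I=X_2\cap J$. Including the guesses, the time is
\[
2^{(0.005+0.95+0.85/20)n+o(n)}=2^{0.9975n+o(n)},
\]
which is within both stated bounds.
\end{proof}

For chordal graphs one can do much better without Proposition~\ref{prop:sat}. We combine Section~\ref{sec:prop} with the enumeration of connected sets from~\cite{FV} and a table of small subproblems as in~\cite{Robson}.

\begin{theorem}\label{thm:chordal}
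A largest induced chordal subgraph can be found deterministically in time $\cO(1.71^n)$.
\end{theorem}
\begin{proof}
Add a universal vertex, so that an optimal set $X$ is connected. Take its order of type (C) and the tree of parents from Case A. Let $X_v$ consist of $v$ and its descendants. This set is connected, and its neighbours in $X$ lie in the clique $N^-(v)$. By Lemmas~\ref{lem:clique} and~\ref{lem:C}, each $s\in X$ has a set $Q_s$, described by $\cO(\log^2n)$ bits, with $Q_s\cap X=N^-[s]$.

\emph{A sequence of cuts.} Order the children $c$ of each $s$ by putting one with largest $|X_c|$ first, and sorting the others by the key $\min(X_c\cap N(s))$. Let $L_i$ be the set of the first $i$ vertices in postorder, for $0\le i<|X|$. Call $s\notin L_i$ \emph{active} if it has a child in $L_i$. The next vertex in postorder either equals an active $s$ or lies in the subtree of a non-first child of $s$. Such a subtree has at most $|X_s|/2$ vertices, so $\cO(\log n)$ vertices are active.

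For active $s$, let $\kappa_s$ be the largest key of a non-first child in $L_i$, or $0$ if there is none. Let $R_s$ consist of the first child of $s$ and of $(N(s)\sm Q_s)\cap[\kappa_s]$. A vertex of $X\cap(N(s)\sm Q_s)$ is a descendant of $s$, so the order of the keys gives $R_s\cap X\subseteq L_i$. Let $Q^i$ and $R^i$ be the unions of the sets $Q_s$ and $R_s$ over active $s$. For $i=|X|$, put $(L_i,Q^i,R^i)=(X,\emptyset,V)$.

Between $(L_i,Q^i,R^i)$ and its successor, insert the triples $(L_i,Q^i\cup(Q^{i+1}\cap[j]),R^i)$ for $j=1,\dots,n$. From one triple $(L,Q,R)$ to the next, $L$ gains at most one vertex and $|Q|$ grows by at most one. Every triple has the following properties, where $B=V\sm(N[L]\cup Q\cup R)$:
\begin{itemize}
\item $Q$ and $R$ are described by $\cO(\log^3n)$ bits;
\item $L\cap Q=\emptyset$ and $X\sm L\subseteq Q\cup B$;
\item each component of $G[L]$ meets $R$, and its neighbours in $X$ form a clique.
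\end{itemize}

\emph{Using one cut.} Put $q=|Q|$, $b=|B|$ and $a=n-q-b$. Given $Q$ and $R$, we recover $L$ by repeatedly choosing a new vertex outside $Q$ that lies in $R$ or is adjacent to an accepted vertex, and asking whether it is in $L$. This takes exactly $a$ questions. So, given also $a$, we can list at most $2^a$ candidates for $L$.

Let $L$ be a candidate inducing a chordal graph. Call $S\subseteq Q$ \emph{compatible} if, for every component $K$ of $G[L]$, the set $N(K)\cap S$ is a clique and induces a chordal graph together with $K$. An induced cycle of length at least four meets a clique in at most two vertices. Hence compatibility is decided by subsets of size at most two, and the maximal compatible sets are the maximal independent sets of a graph on at most $q$ vertices. They can be listed in time $\cOs(3^{q/3})$~\cite{MM,TIAS}.

For each such $S$, add to $L$ a largest subset of $S\cup B$ inducing a chordal graph. The result is chordal, since it is glued from chordal graphs along cliques. It is optimal for the true $L$ and any $S\supseteq X\cap Q$.

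The required optima are read from a table indexed by the sets $Z$ with $|Z\sm Q|\le b$. The entry is $Z$ if $G[Z]$ is chordal, and otherwise the best entry for $Z\sm\{v\}$ over $v\in Z$. Up to polynomial factors, the enumeration and the table cost at most
\[
F=2^a3^{q/3}\qquad\text{and}\qquad T=2^q\cdot0.226^{-b}\cdot0.774^{-a},
\]
respectively. The bound on the table follows by expanding $(0.226+0.774)^{a+b}=1$.

\emph{Choosing the cut.} We have
\[
\log_2(F^{0.64}T^{0.36})\le0.7731a+0.7725b+0.6982q\le n\log_2 1.709 .
\]
The first triple has $T>1.709^n$ and the last has $T\le1.709^n$. Take two consecutive triples at which $T$ drops to at most $1.709^n$. The earlier one has $F\le1.709^n$. Guess $Q$, $R$ and $b$ for both triples, subject to these two inequalities. List the candidates for the earlier $L$, and extend each by at most one vertex in all ways. Then proceed as above with the later triple, discarding candidates that meet its $Q$ or give the wrong $b$. The total time is $1.709^n\cdot2^{\cO(\log^3n)}$.
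\end{proof}

\section{Conclusion}\label{sec:concl}

After $\eps n$ guessed bits, the chordal and interval problems reduce to local constraints and one connectivity constraint on $\cO(n)$ variables. This reduction is deterministic and unconditional. Randomness and Proposition~\ref{prop:sat} enter Theorem~\ref{thm:main} only through Lemma~\ref{lem:conn}, which needs just the parity of the number of satisfying assignments.

Several questions remain. Our subexponential bound does not cover every class of Theorem~\ref{thm:general}, because the test in property (4) need not have a local description. The questions of~\cite{BFPV} about strongly chordal graphs, perfect graphs and arbitrary hereditary classes are not settled here. For strongly chordal graphs, a natural first step is an analogue of Lemma~\ref{lem:sketch} for strong elimination orders. Finally, can deletion of $k$ vertices to a chordal or interval graph be solved in time $2^{o(k)}n^{\cO(1)}$?

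\end{document}
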